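\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\E{{\mathrm{E}}}
\def\I{{\mathrm{I}}}
\def\var{{\mathrm{var}}}
\def\cov{{\mathrm{cov}}}

\title{Gaussian Public Information Is Never Optimal\\When It Induces Flexible Information Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents in a linear-quadratic-Gaussian game observe a public signal and then buy private information at a cost of $\lambda$ per unit of mutual information. Ui (2022) finds the best Gaussian public signal for any quadratic welfare function. Is it the best public signal? We allow all signals and all symmetric equilibria. The answer is governed by an index $\kappa$ of the welfare function and the game. If $\kappa\leq 4/5$, the Gaussian rule is optimal. If $\kappa>1$, which is exactly when the best Gaussian partial disclosure makes agents acquire information, that disclosure is strictly dominated, and full disclosure is optimal on a strictly smaller set of parameters than the Gaussian analysis indicates. Any improvement must make actions discrete with positive probability. For all parameters, the loss from using the Gaussian rule is at most $\lambda\log5$. For $4/5<\kappa\leq1$, we bound the loss by $\lambda/10$ but do not determine whether it is always zero.
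\end{abstract}

\section{Introduction}

Suppose that a central bank makes an announcement to firms, which then decide what else to learn. The firms may use any signal and pay in proportion to mutual information \cite{sims}. If the state is normal and all payoffs are quadratic, it is customary to let the bank choose only the precision of a Gaussian announcement. Does the bank lose anything by this restriction? If so, when, and how much?

We study these questions in the model of Ui \cite{ui}. His optimal disclosure rule selects one of three policies. The policymaker reveals the state, or discloses just enough to stop private learning, or discloses less and lets agents learn. The choice depends on two numbers, $\kappa$ and $\xi$, computed from the welfare function and the slope of the best response. The third policy beats the second if and only if $\kappa>1$. We keep the model but drop normality of the public signal and of the equilibrium.

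Our first main result is that the third policy is never optimal. For every $\kappa>1$ and every $\xi$, it is strictly dominated by a signal that occasionally induces a posterior with finite support, after which agents use finitely many actions. The same device beats full disclosure for some parameters at which the Gaussian analysis recommends it.

The reason is as follows. The policymaker values the dispersion of actions but counts the cost of the information that generates it. When actions are continuously distributed, an agent's error is normal, and Stam's inequality says that a normal posterior buys dispersion most cheaply. When actions are discrete, the agent's optimality condition only requires the error to be sub-Gaussian. We show that Stam's inequality then fails, at every level of dispersion.

Our second main result is that the Gaussian rule is optimal among all signals if $\kappa\leq4/5$. This follows from a lower bound on information in terms of dispersion that holds for every posterior. Our last main result is that the Gaussian rule is always within $\lambda\log5$ of the optimum, where $\lambda$ is the unit cost of information. The bound does not depend on the welfare function, the game, or the prior variance.

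Two matters remain open. We do not settle the range $4/5<\kappa\leq1$, apart from the cases where $\xi\geq\kappa-4/5$. And where the Gaussian rule fails, we improve on it without identifying the optimum.

Section 2 sets out the model, and Section 3 analyzes the subgame for an arbitrary posterior. Section 4 computes welfare, Section 5 states the main result, and Section 6 applies it. The appendices contain the proofs.

\subsection{Related literature}

The closest work is Proposition 6 of \cite{ui}, which we recall in Section 4. The decomposition of welfare into dispersion and volatility is that of Ui and Yoshizawa \cite{uy}. Yang \cite{yang} and Denti \cite{denti} develop flexible information acquisition in games, with independent and correlated signals respectively. Rigos \cite{rigos} characterizes the equilibria in continuous strategies when the prior is not normal. Our results show that a policymaker gains from non-normal posteriors only by leaving that class. That rationally inattentive actions are often discrete is known from \cite{rose,jkms}.

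The policymaker's problem is one of Bayesian persuasion \cite{kg}. With quadratic payoffs, a normal state, and no private learning, linear Gaussian disclosure is optimal \cite{tamura}. Matyskov\'a and Montes \cite{mm} let a single receiver buy further information. Our policymaker also cares about the receivers' costs and about dispersion, which a public signal cannot reproduce.

Hermite perturbations have been used to refute Gaussian optimality in information theory, notably by Abbe and Zheng \cite{az}. A smooth perturbation of the action distribution cannot succeed here, by Proposition \ref{p:stam}, so we combine Hermite expansions with Gauss quadrature. Our lower bound on information applies the decoupling inequality of Russo and Zou \cite{rz} along a Markov chain.

\section{The model}

The state $\theta$ is normal with mean $\bar\theta$ and precision $\tau_\theta$. In period 1, the policymaker commits to a public signal $y$, which may be any random element of a standard Borel space, jointly distributed with $\theta$. In period 2, each agent $i\in[0,1]$ observes $y$, acquires private information, and chooses $a_i\in\mathbb R$. Let $A=\int a_idi$. Up to a term that he cannot affect, the agent's payoff is $-(a_i-x)^2$, where
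\[
x=\alpha A+\beta\theta,\qquad \alpha<1,\ \beta>0,
\]
is his target. Identifying his signal with his action, he pays $\lambda\I_y(x;a_i)$. Here $\lambda>0$, $\I$ denotes mutual information in nats, and the subscript denotes conditioning on the realization of $y$.

\begin{definition}
An \emph{outcome} is a joint distribution of $(y,\theta,A,a_i)$, with the given marginal for $\theta$ and with $A$ and $a_i$ square integrable, such that the following hold for almost every $y$.
\begin{enumerate}
\item $a_i$ is independent of $(\theta,A)$ given $x$, and its distribution given $x$ minimizes $\E_y[(x-a_i)^2]+\lambda\I_y(x;a_i)$.
\item $A=\E_y[a_i|\theta,A]$.
\end{enumerate}
An outcome is \emph{normal} if it consists of a Gaussian signal and a jointly normal equilibrium, as in \cite{ui}. We count full disclosure as normal.
\end{definition}

The outcomes in which $A$ is a function of $(y,\theta)$ are the symmetric equilibria of the variant in which agents learn independently about $\theta$. Our upper bounds on welfare cover all outcomes, and the improvements that we construct are of this special kind.

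Welfare is the expectation of
\[
c_1\int a_j^2dj+c_2A^2+c_3\theta A+c_4A+c_5-\lambda\I_y(x;a_i),
\]
where $\int a_j^2dj$ stands for $\E_y[a_i^2|\theta,A]$. An outcome is \emph{optimal} if it maximizes welfare over all outcomes. Thus, as in \cite{ui}, the policymaker selects among multiple equilibria.

\section{The second-period subgame}

Measuring $\theta$ and actions in units of $\sqrt{\lambda/2}$ multiplies welfare by $2/\lambda$ and replaces $\lambda$ with $2$. We use these units in this section and in the appendices. We fix $y$, omit it from the notation, and write $a$ for $a_i$.

Let $\mu$ be the distribution of the target, which has finite variance. A \emph{rule} is a distribution of $a$ given $x$. Let $\varphi$ be the standard normal density. For a distribution $q$ of actions, put
\[
p(x)\equiv\int\varphi(x-a)q(da),\qquad h(b)\equiv\int\frac{\varphi(x-b)}{p(x)}\mu(dx).
\]
The following characterization is classical \cite{csiszar,cdl}.

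\begin{lemma}\label{l:opt}
A rule is optimal for $\mu$ if and only if it equals $\varphi(x-a)q(da)/p(x)$ for some $q$ such that $h\leq1$ on $\mathbb R$. In that case, $a$ has distribution $q$, $h=1$ $q$-almost everywhere, and the error $z\equiv x-a$ satisfies
\begin{equation}
\E[e^{tz}|a]=e^{t^2/2}h(a+t)\leq e^{t^2/2}\quad\text{for all }t\in\mathbb R.\label{subg}
\end{equation}
\end{lemma}

In particular, $\E[z|a]=0$ and $\E[z^2|a]\leq1$. For an optimal rule, let $A(x)\equiv\E[a|x]$, and define the dispersion, the mean squared error, and the amount of information by
\[
D\equiv\E[(a-A(x))^2],\qquad M\equiv\E[z^2],\qquad I\equiv\I(x;a).
\]
Since $M-D=\E[(x-A(x))^2]$, we have $0\leq D\leq M\leq1$.

If $\mu$ is normal with variance $1/(1-\gamma)\geq1$, then $D=\gamma$, $M=1$, and $2I=-\log(1-\gamma)$. The largest value of $\kappa D-2I$ over this family is
\[
G(\kappa)\equiv\begin{cases}\kappa-1-\log\kappa&\text{if }\kappa>1,\\0&\text{if }\kappa\leq1.\end{cases}
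\]
The next three propositions compare this benchmark with other targets. Only discrete actions can beat it.

\begin{proposition}\label{p:stam}
If the support of $q$ has an accumulation point in $\mathbb R$, then $M=1$ and $\kappa D-2I\leq G(\kappa)$ for all $\kappa$.
\end{proposition}

Without any restriction on $q$, two weaker inequalities survive.

\begin{proposition}\label{p:bounds}
Every optimal rule satisfies the following.
\begin{enumerate}[\em(i)]
\item $2I\geq\frac45D$.
\item $\kappa D-2I\leq M\,G(\kappa)+\log25$ for all $\kappa\geq1$.
\end{enumerate}
\end{proposition}

The benchmark itself does not survive for any $\kappa>1$, however heavily we penalize a departure from $M=1$.

\begin{proposition}\label{p:beat}
For all $\kappa>1$, $B\geq0$, and $\alpha<1$, there exist a finitely supported $\mu$ and an optimal rule with finitely many actions such that
\begin{equation}
\kappa D-2I>G(\kappa)+B(1-M),\label{beat}
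\end{equation}
and $x\mapsto x-\alpha A(x)$ is one-to-one on the support of $\mu$.
\end{proposition}

The proof starts from an identity. Let $p_0$ be the density of $N(0,\kappa)$ and $w\equiv\log(p/p_0)$. Then
\begin{equation}
\kappa D-2I-G(\kappa)=\E[2w(x)-\kappa w'(x)^2]-(\kappa-1)(1-M).\label{identity}
\end{equation}
We choose finitely many actions so that $w$ is a small ripple of high frequency. If $x$ had density $p$, the term in $w'$ would dominate. But with finitely many actions, Lemma \ref{l:opt} leaves $\mu$ considerable freedom. We concentrate $\mu$ near the peaks and troughs of the ripple, where $w'$ is negligible, while keeping $1-M$ smaller still.

\section{The expected welfare}

For an outcome, let $D$, $M$, and $I$ denote the averages over $y$ of the quantities above, in the units of Section 3. As in \cite{ui}, the coefficients of dispersion and volatility are $\zeta\equiv c_1+c_3/\beta$ and $\eta\equiv c_1+c_2+(1-\alpha)c_3/\beta$. Put
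\[
\kappa\equiv\zeta-\frac{(1-2\alpha)\eta}{(1-\alpha)^2},\qquad\xi\equiv\frac{\eta}{(1-\alpha)^2}.
\]

\begin{lemma}\label{l:welfare}
In every outcome, welfare exceeds its value under full disclosure by
\[
W\equiv\frac\lambda2(\kappa D-\xi M-2I).
\]
\end{lemma}

We now recall Propositions 1 and 6 of \cite{ui} in this notation. Let $\tau\geq\tau_\theta$ be the posterior precision under a Gaussian signal, and let
\[
f(\gamma)\equiv\frac{2\beta^2}{\lambda}\cdot\frac{1-\gamma}{(1-\alpha\gamma)^2}.
\]
There is a normal outcome with $(D,M,2I)=(\gamma,1,-\log(1-\gamma))$ whenever $\tau=f(\gamma)$ and $\gamma\in[0,1)$. There is one with $(D,M,I)=(0,f(0)/\tau,0)$ whenever $\tau\geq f(0)$. There are no others.

Let $\gamma_+^*\equiv1-1/\kappa$ if $\kappa>1$ and $\gamma_+^*\equiv0$ otherwise, and let $\tau_+^*\equiv f(\gamma_+^*)$. If $\tau_\theta<\tau_+^*$, the largest value of $W$ over normal outcomes is
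\[
W^N\equiv\frac\lambda2\max\{0,G(\kappa)-\xi\}.
\]
It is attained by full disclosure if $\xi\geq G(\kappa)$ and by the precision $\tau_+^*$ if $\xi\leq G(\kappa)$. We call this the Gaussian rule.

\section{The optimal disclosure rule}

Let $\bar\xi(\kappa)$ be the supremum of $(\kappa D-2I)/M$ over outcomes with $M>0$. The function $\bar\xi$ may depend on $\alpha$, $\beta$, $\lambda$, and $\tau_\theta$, but not on the welfare coefficients. Our main result keeps the assumption on the prior under which the Gaussian rule is derived.

\begin{proposition}\label{p:main}
Assume that $\tau_\theta<\tau_+^*$.
\begin{enumerate}[\em(i)]
\item Full disclosure is optimal if and only if $\xi\geq\bar\xi(\kappa)$. Moreover,
\[
0\leq\bar\xi(\kappa)\leq\max\{0,\kappa-4/5\},\qquad\text{and}\qquad\bar\xi(\kappa)>G(\kappa)\ \text{ if }\kappa>1.
\]
\item If $\kappa\leq4/5$, the Gaussian rule is optimal: full disclosure is optimal if $\xi\geq0$, and the precision $f(0)$ is optimal if $\xi\leq0$.
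\item If $\kappa>1$, the precision $\tau_+^*$ is strictly dominated for every $\xi$, in the sense that some outcome has $W>\frac\lambda2(G(\kappa)-\xi)$. If also $\xi<\bar\xi(\kappa)$, no normal outcome is optimal.
\item Every outcome satisfies $W\leq W^N+\lambda\log5$. If $\kappa\leq1$, every outcome satisfies $W\leq W^N+\lambda/10$.
\end{enumerate}
\end{proposition}

For $\kappa>1$, the plane of welfare coefficients therefore splits in two. Full disclosure is optimal on one side, no normal outcome is optimal on the other, and the boundary lies strictly above the Gaussian one. The next statement covers every $\kappa$.

\begin{corollary}\label{c:never}
Assume that $\tau_\theta<\tau_+^*$. A normal outcome in which agents acquire information is never optimal. Every outcome with $W>W^N$ has, with positive probability, a nondegenerate distribution of actions whose support has no accumulation point.
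\end{corollary}

The improving signal in (iii) is simple to describe. With high probability, it induces a normal posterior with precision $\tau_+^*$. Otherwise, it announces that the state lies in a translate of a fixed finite set. The gain that we certify is very small, and (iv) shows that no signal gains much. By comparison, the advantage of $\tau_+^*$ over $f(0)$ is $\lambda G(\kappa)/2$, which is unbounded in $\kappa$.

\begin{remark}
Lemma \ref{l:welfare} and Proposition \ref{p:bounds} do not use normality of the prior. Hence full disclosure is optimal for every prior with finite variance if $\xi\geq\max\{0,\kappa-4/5\}$.
\end{remark}

\begin{remark}
Normal targets with $\gamma\to0$ show that the constant $4/5$ in Proposition \ref{p:bounds} cannot be raised above $1$. If $2I\geq D$ held for all optimal rules, part (ii) of Proposition \ref{p:main} would extend to $\kappa\leq1$. We have neither proved nor refuted this inequality.
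\end{remark}

\section{Applications}

\subsection{Cournot and investment games}

When welfare is total net profit in the Cournot game ($\alpha<0$) or the investment game ($\alpha>0$) of \cite{ui}, we have $\zeta=\eta=1$, and full disclosure is the best Gaussian policy. Here $\xi>0$ and $\kappa-\xi=-(1+\alpha)/(1-\alpha)$, which is at most $4/5$ if and only if $\alpha\geq-9$. Remark 1 gives the following.

\begin{corollary}
If $\zeta=\eta=1$ and $\alpha\geq-9$, full disclosure is optimal among all public signals, for every prior with finite variance.
\end{corollary}

\subsection{Stabilizing the average action}

Suppose that the material benefit is $-cA^2$ with $c>0$. Then $\xi<0$ and $\kappa=c(1-2\alpha)/(1-\alpha)^2$, so Proposition \ref{p:main} gives the following.

\begin{corollary}
Assume that $\tau_\theta<\tau_+^*$. If $c(1-2\alpha)\leq\frac45(1-\alpha)^2$, the Gaussian signal with precision $f(0)$ is optimal. If $c(1-2\alpha)>(1-\alpha)^2$, no normal outcome is optimal.
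\end{corollary}

The second case includes $\alpha=0$ and $c>1$. Strategic interaction is thus not needed for Gaussian disclosure to fail.

\appendix

\section{Proofs for Section 3}

Throughout, $J\equiv M-D=\E[(x-A(x))^2]$. By Lemma \ref{l:opt},
\begin{equation}
x-A(x)=-p'(x)/p(x),\qquad2I=-2\E[\log p(x)]-M-\log2\pi.\label{basic}
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:opt}]
Call $\varphi(x-a)q(da)/p(x)$ the logit rule of $q$, and put $\Phi(q)\equiv-\E[\log p(x)]-\frac12\log2\pi$. For a rule with marginal $q$, the objective $\frac12\E[z^2]+\I(x;a)$ equals $\Phi(q)$ plus the expected relative entropy of the rule from the logit rule of $q$. For any $q$, the objective under its logit rule is at most $\Phi(q)$. So the optimal rules are the logit rules of the minimizers of the convex function $\Phi$.

The derivative of $\Phi$ toward a point mass at $b$ is $1-h(b)$, by monotone convergence. Hence $q$ is a minimizer if and only if $h\leq1$. Since $\int h\,dq=1$, we then have $h=1$ $q$-almost everywhere, and the marginal $h\,dq$ of the logit rule is $q$. Given $a$, the target has distribution $\varphi(x-a)\mu(dx)/p(x)$, which yields \eqref{subg}.
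\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stam}]
The function $e^{b^2/2}h(b)$ is an everywhere finite Laplace transform, so $h$ is analytic. It equals $1$ on the support of $q$, and hence everywhere. By \eqref{subg}, $z$ is standard normal and independent of $a$. Thus $M=1$, $x$ has density $p$, $J$ is the Fisher information of $p$, and $e^{2I}$ is its entropy power. Stam's inequality \cite{stam} states that $Je^{2I}\geq1$. Since $J\leq1$, we obtain $\kappa D-2I\leq\kappa(1-J)+\log J\leq G(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bounds}(i)]
Construct a stationary Markov chain $a_0,x_0,a_1,x_1,\ldots$ by drawing alternately from the distribution of $x$ given $a$ and that of $a$ given $x$. Each adjacent pair is distributed as $(a,x)$. Define $Pu(a_0)\equiv\E[u(a_1)|a_0]$. This is a self-adjoint operator on $L^2(q)$ with spectrum in $[0,1]$. With $\iota(a)\equiv a$, we have $D=\langle\iota,(1-P)\iota\rangle$.

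By the Markov property, the chain rule, and the data processing inequality,
\[
\I(a_0;x_k)=\I(a_0;x_k|a_{k+1})+\I(a_0;a_{k+1})\geq\I(a_0;x_k|a_{k+1})+\I(a_0;x_{k+1}).
\]
Therefore $I\geq\sum_{k=0}^2\I(a_0;x_k|a_{k+1})$.

For $u\in L^2(q)$, put $T\equiv u(a_0)-(P^{k+1}u)(a_{k+1})$. If $x_k$ were redrawn given $a_{k+1}$ alone, $\exp(T(x_k-a_{k+1})-T^2/2)$ would have mean at most one, by \eqref{subg}. The Donsker--Varadhan inequality thus gives
\begin{align*}
2\I(a_0;x_k|a_{k+1})&\geq2\E[T(x_k-a_{k+1})]-\E[T^2]\\
&=2\langle u,P^k(1-P)\iota\rangle-\langle u,(1-P^{2k+2})u\rangle,
\end{align*}
where the equality uses $\E[x_k|a_0,a_k]=a_k$ and $\E[x_k|a_{k+1}]=a_{k+1}$. Take $u=P^k(1+P+\cdots+P^{2k+1})^{-1}\iota$ and sum over $k$. We obtain $2I\geq\langle\iota,(1-P)S(P)\iota\rangle$, where
\[
S(t)\equiv\frac1{1+t}\left(1+\frac{t^2}{1+t^2}+\frac{t^4}{1+t^2+t^4}\right).
\]
For $t\in[0,1]$,
\[
\frac1{1+t^2}+\frac{t^2}{1+t^2+t^4}\geq1-\frac{t^2}{(1+t^2)(2+t^2)}\geq\frac56.
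\]
Hence $(1+t)S(t)\geq1+5t^2/6\geq\frac45(1+t)$, and the spectral theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bounds}(ii)]
Write $x$ as a nondecreasing function of a uniform variable $U$ on $(0,1)$ that is independent of $a$ given $x$. Given $a$, the variable $U$ has a positive density $\psi_a$. Put $K_a\equiv\int\psi_a\log\psi_a\geq0$ and $M_a\equiv\E[z^2|a]\leq1$, so that $\E[K_a]=I$ and $\E[M_a]=M$.

Let $Q_a$ and $z_a$ be the quantile functions of $U$ and $z$ given $a$. Then $Q_a$ is absolutely continuous and $\int_0^1\log Q_a'=-K_a$. The function $L_a(t)\equiv\int_t^1z_a$ is concave, vanishes at $0$ and $1$, and has maximum $\E[|z||a]/2$. It lies above a tent of the same height, so $\int_0^1\log L_a\geq\log(\E[|z||a]/2)-1$. Integration by parts and Jensen's inequality give
\[
\E[zU|a]=\int_0^1L_aQ_a'\geq\frac{\E[|z||a]}{2e}\,e^{-K_a}.
\]
By \eqref{subg}, $1+\frac23\E[z^4|a]\leq\E[\cosh2z|a]\leq e^2$, so $\E[z^4|a]\leq10$. H\"older's inequality then gives $\E[|z||a]\geq M_a^{3/2}/\sqrt{10}$. Also, $\E[zU]=\E[(x-A(x))(U-\frac12)]\leq\sqrt{J/12}$. Since $\sqrt{3/10}/e>1/5$, it follows that
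\[
\kappa J+1\geq2\sqrt{\kappa J}\geq\tfrac25\sqrt\kappa\,\E[M_a^{3/2}e^{-K_a}].
\]
Using $K_a\geq M_aK_a$ and $K+ue^{-K}\geq1+\log u$, we obtain
\begin{align*}
2I+\kappa J+1&\geq\E\left[2M_a\left(K_a+\tfrac15\sqrt{\kappa M_a}\,e^{-K_a}\right)\right]\\
&\geq M(1+\log\kappa)+\E[M_a(1+\log M_a-\log25)].
\end{align*}
The last integrand is decreasing in $M_a\in[0,1]$, so it is at least $1-\log25$. Substituting $J=M-D$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{p:beat}}

We first verify \eqref{identity}. By \eqref{basic}, $x-A(x)=x/\kappa-w'(x)$ and
\[
2I=\log\kappa+\E[x^2]/\kappa-2\E[w]-M.
\]
Since $\E[x(x-A(x))]=\E[xz]=M$, we have $\E[xw']=\E[x^2]/\kappa-M$, and so
\[
\kappa J=2M-\E[x^2]/\kappa+\kappa\E[w'^2].
\]
Adding these two equations gives \eqref{identity}.

Let $\E_t$ denote expectation over a standard normal variable $t$, and let $H_j$ be the orthonormal Hermite polynomials, so that $H_j'=\sqrt jH_{j-1}$. We use Cram\'er's inequality $|H_j(t)|\leq e^{t^2/4}$ for real $t$ \cite{indritz}. We also use Mehler's formula \cite{szego}: for complex $t,u,\varrho$ with $|\varrho|<1$,
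\begin{equation}
\sum_{j\geq0}\varrho^jH_j(t)H_j(u)=(1-\varrho^2)^{-1/2}\exp\frac{2\varrho tu-\varrho^2(t^2+u^2)}{2(1-\varrho^2)}.\label{mehler}
\end{equation}
Applied to conjugate arguments, it shows that for real $t,u$ and $0<\varrho<1$,
\begin{equation}
|H_j(t+iu)|^2\leq(1-\varrho^2)^{-1/2}\varrho^{-j}\exp\left(\frac{\varrho t^2}{1+\varrho}+\frac{\varrho u^2}{1-\varrho}\right).\label{diag}
\end{equation}

Put $s\equiv\kappa-1$, let $m>1$ solve $m^2-1=sm$, and define
\[
\rho\equiv\frac s{s+2}=\frac{m^2-1}{m^2+2m-1},\qquad\vartheta\equiv\sqrt{\frac{m-1}{m+1}}.
\]
Then $\vartheta^2<\rho$ and $(s+2)/m=2-(1-1/m)^2<2$. So we can fix $b_0$ with
\begin{equation}
2/m<b_0<4/(s+2).\label{window}
\end{equation}
For a large integer $n$, put $\Omega\equiv\sqrt{b_0n}$ and $\omega\equiv\kappa\Omega/\sqrt s$. In Steps 1--3, $C$ and $c$ denote positive constants that depend only on $\kappa$ and $b_0$ and may change from line to line.

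\subsection*{Step 1: the actions}

By \eqref{window}, $\omega^2/n<(1+\rho)^2/\rho$. Hence the function
\[
\sigma\mapsto\log\sigma+\frac{\omega^2}{2n}\cdot\frac{1-\sigma}{1+\sigma},
\]
which does not depend on $n$, has a positive derivative at $\rho$. Note that $(1-\rho)/(1+\rho)=1/\kappa$. We can thus fix $\sigma\in(\rho,1)$ and $c_0>0$, with $e^{c_0}\rho<1$, such that $\delta\equiv(e^{c_0}\rho)^n$ satisfies
\begin{equation}
\delta'\equiv\delta e^{\omega^2/(2\kappa)}\leq e^{-c_0n}\sigma^n\exp\frac{\omega^2(1-\sigma)}{2(1+\sigma)}.\label{amp}
\end{equation}
Define a linear functional by $L(F)\equiv\E_t[F(t)(1+\delta'\cos\omega t)]$. It comes from a signed measure, but we show that it is positive on squares of low degree.

Shift the contour from $t$ to $t+iu$, where $u=\omega(1-\sigma)/(1+\sigma)$, and apply \eqref{diag} with $\varrho=\sigma$. This gives
\[
|\E_t[H_jH_ke^{i\omega t}]|\leq e^{u^2/2-\omega u}\,\E_t|H_jH_k(t+iu)|\leq C\sigma^{-(j+k)/2}\exp\left(-\frac{\omega^2(1-\sigma)}{2(1+\sigma)}\right).
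\]
By \eqref{amp},
\begin{equation}
|L(H_jH_k)-\mathbf 1_{j=k}|\leq Ce^{-c_0n}\sigma^{n-(j+k)/2}.\label{entries}
\end{equation}
Consequently, uniformly over polynomials $P$ of degree at most $n$,
\begin{equation}
L(P^2)=(1+O(e^{-cn}))\,\E_t[P^2].\label{squares}
\end{equation}
So $L$ has orthogonal polynomials up to degree $n$ and an $n$-point Gauss quadrature $L_n$. This quadrature has distinct real nodes $t_1,\ldots,t_n$ and positive weights, and it agrees with $L$ up to degree $2n-1$.

The probability measure $L_n/L(1)$ is the spectral measure of the $n\times n$ Jacobi matrix of $L$. That matrix has zero diagonal because $L$ is even. Its squared off-diagonal entries are $N_j/N_{j-1}$, where $N_j$ is the minimum of $L(P^2)$ over monic $P$ of degree $j$. By \eqref{squares}, these entries are at most $\Lambda j$, with $\Lambda=1+O(e^{-cn})$, whereas they equal $j$ for the normal distribution.

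It follows that $t_k^2\leq4\Lambda n$. It also follows that $L_n(t^{2k})\leq L(1)\Lambda^k\E_t[t^{2k}]$ for all $k$, since the $2k$-th moment is a homogeneous polynomial of degree $k$, with nonnegative coefficients, in the squared entries. By Cram\'er's inequality, for all $j$,
\begin{equation}
L_n(H_j^2)\leq e^{2\Lambda}L_n\big(e^{(1-1/n)t^2/2}\big)\leq C\big(1-\Lambda(1-1/n)\big)^{-1/2}\leq C\sqrt n.\label{norms}
\end{equation}

Let $q$ be the image of $L_n/L(1)$ under $t\mapsto\sqrt s\,t$. Its atoms are $a_k\equiv\sqrt s\,t_k$. With $F_x(t)\equiv\varphi(x-\sqrt s\,t)/p_0(x)$, we have
\[
p(x)/p_0(x)=L_n(F_x)/L(1),\qquad L(F_x)=1+\delta\cos\Omega x,\qquad L(1)=1+\delta e^{-s\omega^2/(2\kappa)}.
\]
The second equation holds because $F_x(t)\varphi(t)$ is the density of $N(\sqrt s\,x/\kappa,1/\kappa)$. By \eqref{mehler} with $\varrho=\sqrt\rho$,
\[
F_x(t)=\sqrt\kappa\,(1-\rho)\,e^{-sx^2/(2\kappa(s+2))}\Big(\sum_{j\geq0}\rho^{j/2}H_j\big(x/\sqrt{s+2}\big)H_j(t)\Big)^2.
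\]
Expand the square and apply $L_n-L$. The terms $H_j(t)H_k(t)$ with $j+k<2n$ vanish. For the others, \eqref{entries}, \eqref{norms}, and $\rho<\sigma$ give
\[
\sum_{j+k\geq2n}(j+k)\rho^{(j+k)/2}|(L_n-L)(H_jH_k)|\leq n^C\rho^n\leq\delta e^{-cn}.
\]
Bounding the polynomials in $x$ and their derivatives by Cram\'er's inequality, we conclude that
\begin{equation}
\begin{gathered}
\varepsilon(x)\equiv p(x)/p_0(x)-1=\delta\cos\Omega x+R(x),\\
|R(x)|+|R'(x)|\leq\delta e^{-cn}(1+|x|)\,e^{x^2/(2\kappa(s+2))}.
\end{gathered}\label{ripple}
\end{equation}
Since $s>0$, this implies
\begin{equation}
\int(1+x^2)(R^2+R'^2)\,p_0\,dx\leq\delta^2e^{-cn}.\label{rem}
\end{equation}

\subsection*{Step 2: the target}

Let $\varphi_2$ be the density of $N(0,2)$. Put
\[
e_j(x)\equiv H_j(x/\sqrt m)e^{-x^2/(4m)},\qquad\Gamma(t)\equiv\sqrt{m/(m+1)}\,e^{-st^2/(4(m+1))},
\]
so that $|e_j|\leq1$ and $\Gamma\leq1$. The generating function of the $e_j$ is
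\[
\sum_{j\geq0}\frac{u^je_j(x)}{\sqrt{j!}}=\exp\left(\frac{u^2}2-\frac{(x-2u\sqrt m)^2}{4m}\right).
\]
Convolving it with $\varphi_2$ and using $m^2-1=sm$ gives
\[
(e_j*\varphi_2)(\sqrt s\,t)=\Gamma(t)\vartheta^jH_j(t).
\]
Fix an integer $\ell\geq1$; all estimates below are uniform in $\ell$. The convolution of $\sin\ell\Omega x$ with $\varphi_2$ is $e^{-\ell^2\Omega^2}\sin\ell\Omega x$. By \eqref{mehler} with $\varrho=i\vartheta$,
\[
e^{-\ell^2\Omega^2}\sin(\ell\Omega\sqrt s\,t)=\Gamma(t)\sum_{j\geq0}g_j\vartheta^jH_j(t),\qquad g_j\equiv\sqrt2\,\mathrm{Im}(i^j)H_j(2\sqrt m\,\ell\Omega)e^{-m\ell^2\Omega^2}.
\]
Cram\'er's inequality gives $|g_j|\leq\sqrt2$. For $j<2n$, \eqref{diag} gives
\[
g_j^2\leq2(1-\varrho^2)^{-1/2}\exp\left(-2n\Big(\log\varrho+mb_0\frac{1-\varrho}{1+\varrho}\Big)\right).
\]
Since $mb_0>2$ by \eqref{window}, a fixed $\varrho$ close to $1$ yields $|g_j|\leq e^{-cn}$ for $j<2n$.

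Let $T\equiv\sum_{j\geq2n}g_j\vartheta^jH_j$. By \eqref{norms}, $L_n(T^2)+L_n(T'^2)\leq n^C\vartheta^{4n}$. Let $\Pi=\sum_{j<n}d_jH_j$ interpolate $T$ at the nodes. By \eqref{squares} and the exactness of $L_n$,
\[
\sum_{j<n}d_j^2\leq2L_n(\Pi^2)=2L_n(T^2),\qquad L_n(\Pi'^2)\leq2n\sum_{j<n}d_j^2.
\]
Define
\[
f_\ell(x)\equiv\sin\ell\Omega x-\sum_{j<2n}g_je_j(x)-\sum_{j<n}d_j\vartheta^{-j}e_j(x),\qquad S_\ell\equiv f_\ell*\varphi_2.
\]
Then $S_\ell(\sqrt s\,t)=\Gamma(t)(T(t)-\Pi(t))$. Since $|d_j|\vartheta^{-j}\leq n^C\vartheta^n$, we obtain
\begin{equation}
\sup_x|f_\ell(x)-\sin\ell\Omega x|\leq e^{-cn},\qquad S_\ell(a_k)=0\ \text{ for all }k,\qquad\int S_\ell'^2\,dq\leq n^C\vartheta^{4n}.\label{sl}
\end{equation}

Put $\pi_n\equiv1-n^{-2}$ and
\[
r(x)\equiv1-4\sum_{\ell\geq1}\pi_n^\ell\,\E_t[f_\ell(x+t)f_\ell(x-t)].
\]
We have $\E_t[\sin\ell\Omega(x+t)\sin\ell\Omega(x-t)]=(e^{-2\ell^2\Omega^2}-\cos2\ell\Omega x)/2$. So \eqref{sl} gives, uniformly in $x$,
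\[
r(x)=K(x)+O(e^{-cn}),\qquad K(x)\equiv1+2\sum_{\ell\geq1}\pi_n^\ell\cos2\ell\Omega x.
\]
The function $K$ is a Poisson kernel and lies between $1/(2n^2)$ and $2n^2$. Hence $0<r\leq3n^2$.

Let $\mu(dx)\equiv r(x)p(x)dx$, so that $h=r*\varphi$. If $t$ and $t'$ are independent standard normal variables, $t'+t$ and $t'-t$ are independent with density $\varphi_2$. Therefore
\[
h=1-4\sum_{\ell\geq1}\pi_n^\ell S_\ell^2.
\]
Thus $h\leq1$, with equality at every $a_k$. In particular, $\mu$ has mass $\int h\,dq=1$, and the logit rule of $q$ is optimal for $\mu$ by Lemma \ref{l:opt}. By \eqref{subg}, \eqref{sl}, and $\vartheta^2<\rho$,
\begin{equation}
1-M=-\int h''dq=8\sum_{\ell\geq1}\pi_n^\ell\int S_\ell'^2\,dq\leq n^C\vartheta^{4n}=o(\delta^2).\label{penalty}
\end{equation}

\subsection*{Step 3: the gain}

Recall that $w=\log(1+\varepsilon)$. Since $p_0$ is the convolution of $N(0,s)$ with $\varphi$, the number $\E[e^{-w}]=\int rp_0\,dx$ is an average of $h$ and is at most one. Hence
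\[
\E[w]\geq\E[w+e^{-w}-1]=\int\big((1+\varepsilon)\log(1+\varepsilon)-\varepsilon\big)\,rp_0\,dx.
\]
The integrand is nonnegative. On $[-1,1]$, \eqref{ripple} shows that the bracket is at least $\varepsilon^2/3=\delta^2(\cos^2\Omega x+o(1))/3$. The functions $K$ and $K\cos^2\Omega x$ have period $\pi/\Omega\to0$ and means $1$ and $(1+\pi_n)/2$. Therefore
\begin{equation}
\E[w]\geq c\delta^2.\label{gain}
\end{equation}

Next, we bound $\E[w'^2]=\int(1+\varepsilon)w'^2rp_0\,dx$. Where $\varepsilon\geq-1/2$,
\[
(1+\varepsilon)w'^2\leq2\varepsilon'^2\leq4\delta^2\Omega^2\sin^2\Omega x+4R'^2.
\]
The nonnegative periodic function $K\sin^2\Omega x$ has mean $(1-\pi_n)/2=1/(2n^2)$, so $\int rp_0\sin^2\Omega x\,dx\leq C/n^2$. By \eqref{rem}, this region contributes $O(\delta^2/n)$.

Where $\varepsilon<-1/2$, we have $|R|\geq1/4$. Also, $|w'|=|A(x)-sx/\kappa|\leq C\sqrt n+|x|$. So this region contributes at most $n^C\int(1+x^2)R^2p_0\,dx=o(\delta^2)$.

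Thus $\E[w'^2]=o(\delta^2)$. Together with \eqref{identity}, \eqref{penalty}, and \eqref{gain}, this proves \eqref{beat} for all large $n$.

\subsection*{Step 4: finite support}

Fix such an $n$, and put $\nu(dx)\equiv r(x)\varphi(x)dx$. Then $h(b)=e^{-b^2/2}\int e^{bx}\nu(dx)$ and $\mu=(p/\varphi)\nu$.

We use two classical facts \cite[Chapters I and II]{ks}. First, the $2n$ functions $e^{a_kx}$ and $xe^{a_kx}$ form a Chebyshev system. So a measure with a positive density on a compact interval has the same integrals of these functions as some positive measure with $n$ atoms, all interior. Second, the Laplace transform of a nonzero signed measure on a compact interval with at most $2n$ sign changes has at most $2n$ real zeros, counted with multiplicity.

Apply the first fact to the restriction of $\nu$ to a compact interval. The restriction minus the atomic measure has $2n$ sign changes, and its Laplace transform has a double zero at each $a_k$. It therefore has no other zeros. It is positive for large $b$, because $\nu$ has mass beyond the last atom. So the atomic measure has an everywhere weakly smaller Laplace transform, with equality at each $a_k$. A measure with at most $n$ atoms and these two properties also exists for a half-line: take a weak limit along increasing intervals, noting that all exponential moments are uniformly bounded.

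Now partition $\mathbb R$ into two distant half-lines and finitely many short intervals, and make this replacement on each piece. The resulting measure $\nu'$ has finite support and still gives $h\leq1$, with equality at each $a_k$. By Lemma \ref{l:opt}, the logit rule of $q$ is optimal for $\mu'\equiv(p/\varphi)\nu'$.

As the partition is refined, $\nu'$ converges weakly to $\nu$, with uniformly bounded exponential moments. For fixed $q$, each of $D$, $M$, and $I$ is the integral against $\nu'$ of a continuous function of at most exponential growth. So \eqref{beat} holds for some $\nu'$.

Finally, keep $\nu'$ fixed and vary the weights of $q$, letting $\mu'=(p/\varphi)\nu'$ vary with them. The function $h$ does not change, so the rule remains optimal. For distinct atoms $x$ and $x'$, the difference $x-\alpha A(x)-x'+\alpha A(x')$ is a rational function of the weights. It is not identically zero, since it equals $x-x'$ when $q$ is a point mass. An arbitrarily small generic change of the weights therefore makes $x-\alpha A(x)$ one-to-one on the support and preserves \eqref{beat}.\qed

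\section{Proofs for Section 4}

\begin{proof}[Proof of Lemma \ref{l:welfare}]
Let $V\equiv\var[A]$, so that $\var[a_i]=D+V$. Since $\E[x|y,a_i]=a_i$, we have $\E[a_i]=\E[A]=\beta\bar\theta/(1-\alpha)$ and $\var[a_i]=\cov[a_i,x]=\cov[A,x]$. The latter gives
\[
\beta\cov[A,\theta]=D+(1-\alpha)V.
\]
Hence welfare equals $\zeta D+\eta V-2I$ plus a constant that does not depend on the outcome. Moreover,
\[
M-D=\var[\beta\theta-(1-\alpha)A]=\beta^2/\tau_\theta-2(1-\alpha)D-(1-\alpha)^2V.
\]
Solving for $V$ shows that welfare equals $\kappa D-\xi M-2I$ plus a constant. Under full disclosure, $a_i=A=\beta\theta/(1-\alpha)$ and $D=M=I=0$.
\end{proof}

\section{Proofs for Section 5}

We first embed the target of Proposition \ref{p:beat} in the normal prior.

\begin{lemma}\label{l:embed}
Let $(D_1,M_1,I_1)$ belong to a rule as in Proposition \ref{p:beat}, and let $(D_0,M_0,I_0)$ belong to a normal outcome with precision $\tau\in(\tau_\theta,\infty]$. For all small $\epsilon>0$, there is an outcome in which $A$ is a function of $(y,\theta)$ and
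\[
(D,M,I)=(1-\epsilon)(D_0,M_0,I_0)+\epsilon(D_1,M_1,I_1).
\]
\end{lemma}

\begin{proof}
Let $x\sim\mu$ and $\Theta\equiv(x-\alpha A(x))/\beta$. Then $x$ is a function of $\Theta$, so the rule is an equilibrium when the state is distributed as $\Theta$. Adding a constant $d$ to the state and $\beta d/(1-\alpha)$ to all actions gives another equilibrium with the same $(D_1,M_1,I_1)$.

Fix $v\in(1/\tau,1/\tau_\theta)$. Let $\nu_1$ be the convolution of the law of $\Theta$ with $N(\bar\theta,v-1/\tau)$, and let $\nu_0\equiv N(\bar\theta,1/\tau_\theta-1/\tau)$. Since $\Theta$ is bounded and $v<1/\tau_\theta$, we have $\epsilon\nu_1\leq\nu_0$ for small $\epsilon$.

With probability $\epsilon$, let the posterior be the law of $\Theta+d$, with $d$ drawn from $N(\bar\theta,v)$. Otherwise, let it be $N(d,1/\tau)$, with $d$ drawn from $(\nu_0-\epsilon\nu_1)/(1-\epsilon)$. The average posterior is $\nu_0*N(0,1/\tau)$, which is the prior. Let $y$ announce the posterior, and let agents play the corresponding translated equilibrium.
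\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
(i) An outcome with $M=0$ has $D=0$ and $W\leq0$. By Lemma \ref{l:welfare}, full disclosure is therefore optimal if and only if $\xi\geq\bar\xi(\kappa)$. A normal outcome with finite $\tau$ and no acquisition shows that $\bar\xi(\kappa)\geq0$. By Proposition \ref{p:bounds}(i), averaged over $y$,
\begin{equation}
\kappa D-2I\leq(\kappa-4/5)D\leq\max\{0,\kappa-4/5\}\,M,\label{upper}
\end{equation}
which gives the upper bound. For $\kappa>1$, apply Proposition \ref{p:beat} with $B=0$ and Lemma \ref{l:embed} with $\tau=\infty$. This yields $\bar\xi(\kappa)\geq(\kappa D_1-2I_1)/M_1>G(\kappa)$, since $0<M_1\leq1$.

(ii) If $\kappa\leq4/5$, then \eqref{upper} and $0\leq M\leq1$ give $W\leq\frac\lambda2\max\{0,-\xi\}=W^N$.

(iii) Proposition \ref{p:beat} with $B=|\xi|$ gives $\kappa D_1-\xi M_1-2I_1>G(\kappa)-\xi$. Lemma \ref{l:embed} with $\tau=\tau_+^*$ and $\gamma=\gamma_+^*$ then yields an outcome with $W>\frac\lambda2(G(\kappa)-\xi)$. If also $\xi<\bar\xi(\kappa)$, part (i) yields an outcome with $W>0$. The better of the two exceeds $W^N$.

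(iv) For $\kappa>1$, Proposition \ref{p:bounds}(ii) gives
\[
W\leq\frac\lambda2\big(M(G(\kappa)-\xi)+\log25\big)\leq W^N+\lambda\log5.
\]
For $\kappa\leq1$, \eqref{upper} gives $W\leq\frac\lambda2(1/5-\xi M)\leq W^N+\lambda/10$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:never}]
A normal outcome with $\gamma>0$ has $W=\frac\lambda2(\kappa\gamma+\log(1-\gamma)-\xi)$. If $\kappa\leq1$, this is strictly less than the value at the precision $f(0)$ without acquisition. If $\kappa>1$, it is at most $\frac\lambda2(G(\kappa)-\xi)$, and Proposition \ref{p:main}(iii) applies.

For the second claim, condition on $y$. If $q$ is degenerate, then $\kappa D-\xi M-2I=-\xi M\leq\max\{0,-\xi\}$. If its support has an accumulation point, this quantity is at most $G(\kappa)-\xi$ by Proposition \ref{p:stam}. If one of these cases holds almost surely, averaging gives $W\leq W^N$.
\end{proof}

\end{document}
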